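\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CP{{\mathbb{CP}}}
\def\HH{{\mathcal H}}
\begin{document}

\title{Einstein Manifolds, Eigenvalue Crossings of $W^+$, and Conformally K\"ahler Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extending theorems of Wu and LeBrun, Catino and Dameno recently showed that a compact oriented Einstein $4$-manifold is conformally K\"ahler, up to a double cover, if the top eigenvalue of $W^+$ is simple at every point. We prove that, unless $W^+\equiv0$, it is enough for this eigenvalue to be simple away from the zeros of $W^+$ and a set of zero area. The proof only requires $\delta W^+=0$. Einstein examples show that the size of the exceptional set is optimal, and answer the oriented form of a question of Wu. We also determine exactly which scale-invariant conditions on the spectrum of $W^+$ force a compact solution of $\delta W^+=0$ to be locally conformally K\"ahler.
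\end{abstract}

\section{Introduction}

A Riemannian metric $h$ is {\em Einstein} if its Ricci tensor is a constant multiple of $h$. Many of the known examples on compact $4$-manifolds are K\"ahler, or become so after a conformal change, and one would like to recognize these from their curvature alone.

On an oriented Riemannian $4$-manifold $(M,h)$, the Hodge star splits the $2$-forms as $\Lambda^2=\Lambda^+\oplus\Lambda^-$. The $\Lambda^+$ block of the curvature operator $\mathcal R$ is $W^++\frac{s}{12}I$, where $s$ is the scalar curvature and the trace-free endomorphism $W^+$ is the {\em self-dual Weyl curvature}. We denote its eigenvalues by
$$\alpha\geq\beta\geq\gamma .$$
Where $W^+\neq0$, the ratio $\beta/\alpha\in[-\frac12,1]$ is conformally invariant. All our manifolds are connected, and K\"ahler structures are required to be compatible with the orientation. For a K\"ahler metric, the spectrum of $W^+$ is $(\frac s6,-\frac s{12},-\frac s{12})$. Conversely, Derdzi\'nski \cite{derd} showed that a metric with $\delta W^+=0$, and in particular an Einstein metric, is locally conformally K\"ahler on any open set where $W^+$ has exactly two distinct eigenvalues.

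On a compact manifold, an inequality suffices. Wu \cite{wu} treated positive Einstein metrics with $\det W^+>0$, which means $\beta<0$, and also the borderline case $\det W^+\geq0$. LeBrun \cite{leb} found a different method, which works whenever $\delta W^+=0$, $W^+$ has no zeros, and $\beta\leq\alpha/4$; see also Kim \cite{kim}. The strongest previous results are due to Catino and Dameno \cite{cd}. They assume either that $\delta W^+=0$ and $\beta<\alpha$ everywhere, or that $h$ is Einstein, $W^+\not\equiv0$, and $\beta\leq\rho_0\alpha$ for a constant $\rho_0<1$. Each of these hypotheses keeps $\beta/\alpha$ uniformly away from $1$. In particular, it excludes the {\em crossing locus}
$$\Sigma=\{p\in M:\alpha(p)=\beta(p)>0\}.$$
Our first result needs no uniform gap, and allows crossings. Here $\HH^d$ denotes $d$-dimensional Hausdorff measure.

\begin{main}\label{A}
Let $(M,h)$ be a compact oriented Riemannian $4$-manifold with $\delta W^+=0$ and $W^+\not\equiv0$. If $\HH^2(\Sigma)=0$, then $\det W^+>0$ everywhere, and $h=s^{-2}g$ for a metric $g$ of scalar curvature $s>0$ that is K\"ahler on $M$ or on a double cover.
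\end{main}

Nothing is assumed near the zeros of $W^+$, so this goes beyond \cite{cd} even when $\Sigma$ is empty. Combining it with the classification in \cite{leb}, we obtain:

\begin{cor}
A simply connected compact oriented Einstein $4$-manifold with $\HH^2(\Sigma)=0$ is either anti-self-dual or a del Pezzo surface with a conformally K\"ahler metric.
\end{cor}

In fact, only some crossings matter. Let $\Sigma^*$ be the set of points of $\Sigma$ that have no neighborhood on which $W^+$ is diagonalized by a continuous orthonormal frame. This set gives a criterion that covers both signs of the scalar curvature.

\begin{main}\label{B}
Let $(M,h)$ be a compact oriented Riemannian $4$-manifold with $\delta W^+=0$ and $W^+\not\equiv0$. Then $\HH^2(\Sigma^*)=0$ if and only if $h=s^{-2}g$ for a metric $g$ of nowhere-zero scalar curvature $s$ that is K\"ahler on $M$ or on a double cover.
\end{main}

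Catino and Dameno showed that $\Sigma$ can be non-empty on reverse-oriented $K3$ surfaces. The following examples show that the condition $\HH^2(\Sigma)=0$ cannot be relaxed to a small upper bound, even for positive Einstein metrics.

\begin{main}\label{C}
The manifold $5\CP_2\#\overline{\CP}_2$ carries metrics $h_i$ with $\mathrm{Ric}=h_i$ for which $W^+$ is nowhere zero and $\Sigma$ consists of four disjoint embedded tori, whose total area tends to $0$ as $i\to\infty$. These metrics are not conformally K\"ahler.
\end{main}

Wu \cite{wu} asked whether a simply connected positive Einstein $4$-manifold with nowhere-zero $W^+$ must be conformally K\"ahler. With our convention on orientations, the answer is therefore no. The $h_i$ are K\"ahler--Einstein for the opposite orientation, so the variant of the question that allows either orientation is not settled here.

One might also hope for an analogue of Theorem \ref{A} for the bottom eigenvalue, for instance under the hypothesis $\det W^+<0$. This fails, however tight the pinching.

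\begin{main}\label{D}
For every $\varepsilon>0$, there is a compact oriented $(M^4,h)$ with $\delta W^+=0$ such that $W^+\neq0$ and $\beta/\alpha>1-\varepsilon$ everywhere, but which is not locally conformally K\"ahler.
\end{main}

Together, these results decide every scale-invariant spectral condition.

\begin{cor}
For a subset $\mathcal I\subset[-\frac12,1]$, the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item every compact oriented $(M^4,h)$ with $\delta W^+=0$ and $W^+\not\equiv0$, and with $\beta/\alpha\in\mathcal I$ wherever $W^+\neq0$, is locally conformally K\"ahler;
\item $\mathcal I$ contains no interval $[1-\varepsilon,1]$ with $\varepsilon>0$.
\end{enumerate}
\end{cor}

Theorem \ref{D} does not provide Einstein examples. We leave open whether a compact Einstein $4$-manifold with $\det W^+<0$ must be locally K\"ahler.

Theorems \ref{A} and \ref{B} are proved in \S\ref{rigid}. We start from a pointwise version of the integral identities of \cite{leb,cd}, and, as in \cite{cd}, we use B\"ar's theorem to cut off near the zeros of $W^+$. The main new ingredients are unique continuation for the discriminant of $W^+$ and a resulting bound on the rotation of its eigenframe, which together replace the spectral gap. The examples are constructed in \S\ref{einstein} and \S\ref{negative}.

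\section{The Proofs of Theorems \ref{A} and \ref{B}}\label{rigid}

Write $W=W^+$ and $\Delta=-\nabla^*\nabla$, and suppose throughout this section that $\delta W=0$ and $W\not\equiv0$. We will use the Weitzenb\"ock formula \cite{derd,leb}
\begin{equation}\label{weitz}
\Delta W=\tfrac s2W-6W\circ W+2|W|^2I,
\end{equation}
and the fact \cite{leb} that, for $g=f^{-2}h$,
\begin{equation}\label{conf}
\delta_hW_h=0\iff\delta_g(fW_g)=0.
\end{equation}
Aronszajn's theorem \cite{aron} says that a vector-valued solution of $|\Delta w|\leq C(|w|+|\nabla w|)$ on a connected manifold is identically zero if it vanishes to infinite order at a point. Thus $W$ has finite order everywhere. B\"ar's theorem \cite{bar} says that the zero set of a non-trivial solution of a generalized Dirac equation has Hausdorff codimension at least $2$. Since $W$ is a closed and co-closed $\Lambda^+$-valued $2$-form, it follows that
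$$Z=\{W=0\}$$
has Hausdorff dimension at most $2$.

We first recall Derdzi\'nski's moving-frame calculus. By a {\em frame} we mean a triple
$$\omega_1=e^{12}+e^{34},\qquad\omega_2=e^{13}+e^{42},\qquad\omega_3=e^{14}+e^{23}$$
built from a local oriented orthonormal coframe. Let $(i,j,k)$ denote any cyclic permutation of $(1,2,3)$. The operators $J_i\xi=\star(\xi\wedge\omega_i)$ on $1$-forms satisfy $J_i^2=-1$, $J_iJ_j=J_k$, and $\xi\wedge\xi'\wedge\omega_i=\langle J_i\xi,\xi'\rangle\,d\mu$. The structure equations read
$$\nabla\omega_i=a_j\otimes\omega_k-a_k\otimes\omega_j,\qquad da_i=a_j\wedge a_k+\mathcal R(\omega_i).$$
Set $u_i=J_ia_i$. Then $a_j\wedge\omega_k=u_j\wedge\omega_i$ and $a_k\wedge\omega_j=-u_k\wedge\omega_i$, so
\begin{equation}\label{lee}
d\omega_i=(u_j+u_k)\wedge\omega_i .
\end{equation}
Thus $u_j+u_k$ depends only on $\pm\omega_i$. Expanding $d(a_i\wedge\omega_i)=-(\Div u_i)\,d\mu$ gives
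\begin{equation}\label{divu}
\Div u_i=\langle u_i,u_j+u_k\rangle-\langle u_j,u_k\rangle-2\lambda_i-\tfrac s6,
\end{equation}
where the $\lambda_i$ are the diagonal entries of $W$. Finally, let $T=\diag(t_1,t_2,t_3)$ be a trace-free field that is diagonal in our frame, viewed as a $\Lambda^+$-valued $2$-form. The $\omega_i$-component of $d^\nabla T$ is $[dt_i-(t_j-t_i)u_k-(t_k-t_i)u_j]\wedge\omega_i$. Hence $\delta T=0$ if and only if
\begin{equation}\label{bianchi}
dt_i=(t_j-t_i)u_k+(t_k-t_i)u_j,\qquad i=1,2,3.
\end{equation}

On the open set $M_0=\{\alpha>\beta>\gamma\}$, we use frames with $W=\diag(\alpha,\beta,\gamma)$. By \eqref{lee}, the $u_i$ are then globally defined on $M_0$. Set
$$P=\alpha-\beta,\qquad Q=\alpha-\gamma,\qquad D=\beta-\gamma,\qquad Y=\alpha^{-1/3}D\,(u_3-u_2).$$

\begin{lem}\label{identity}
On $M_0$,
$$\Div Y=\Phi:=2\alpha^{-1/3}\Big[D^2+\frac{PQ}{3\alpha}|u_3-u_2|^2\Big]>0.$$
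Moreover, $Y$ extends smoothly to $\{\alpha>\beta\}$.
\end{lem}
\begin{proof}
By \eqref{divu} and \eqref{bianchi},
\begin{gather*}
\Div(u_3-u_2)=2\langle u_1,u_3-u_2\rangle+2D,\\
dD=-2Du_1+Pu_3-Qu_2,\qquad d\alpha=-Pu_3-Qu_2 .
\end{gather*}
Since $D=Q-P$ and $3\alpha=P+Q$, we obtain
\begin{align*}
\alpha^{1/3}\Div Y&=2D^2+\Big\langle Pu_3-Qu_2+\frac{Q-P}{P+Q}(Pu_3+Qu_2),\,u_3-u_2\Big\rangle\\
&=2D^2+\frac{2PQ}{P+Q}|u_3-u_2|^2 .
\end{align*}
We also have $Y=3\alpha^{2/3}(u_2+u_3)+2\alpha^{-1/3}d\alpha$. By \eqref{lee}, this is smooth wherever $\alpha$ is a simple eigenvalue.
\end{proof}

To integrate this identity, we must control $Y$ near $\Sigma\cup Z$. For this purpose, consider the smooth field of cubic forms on $\Lambda^+$ given by
$$\Psi(v)=\det(v,Wv,W^2v).$$
In an eigenframe, $\Psi$ is a constant multiple of $PQD\,\omega_1\omega_2\omega_3$, where the product is symmetric. Thus $M_0=\{\Psi\neq0\}$.

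\begin{lem}\label{flat}
Let $T\neq0$ be a divergence-free field of trace-free symmetric endomorphisms of $\Lambda^+$ on Euclidean $\RR^4$, whose entries are homogeneous polynomials of degree $d\geq1$. Then $T$ has three distinct eigenvalues somewhere.
\end{lem}
\begin{proof}
Otherwise, near a point where $T\neq0$, there is a frame in which $T=\lambda\diag(-\frac12,-\frac12,1)$. By \eqref{bianchi}, $u_1=u_2=d\log\varrho$, where $\varrho=|\lambda|^{-1/3}$. Consider $K=\varrho\,\omega_3$, the conformal Killing form of Walker and Penrose \cite{wp}. The structure equations give
$$\nabla K=\sum_iJ_i\xi\otimes\omega_i,\qquad\xi=-J_3\,d\varrho.$$
The right-hand side is independent of the frame. In a constant frame, the components of $K$ therefore satisfy $dK_i=J_i\xi$, so $J_3\,dK_1=dK_2$ and $J_2\,dK_1=-dK_3$ are closed. Consequently, each of $J_2$ and $J_3$ can be moved between any two arguments of the symmetric tensor $S=\nabla^3K_1$, and
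$$S(J_2J_3v,v',v'')=S(v,J_2v',J_3v'')=S(J_3J_2v,v',v'').$$
Since $J_2$ and $J_3$ anticommute, $S=0$. The same applies to $K_2$ and $K_3$, so $|K|^2=2|\lambda|^{-2/3}$ is locally a polynomial. This is impossible, because it is homogeneous of degree $-2d/3<0$.
\end{proof}

\begin{lem}\label{order}
Either $\Psi$ has finite order at every point of $M$, or else $\Psi\equiv0$ and $Z=\varnothing$.
\end{lem}
\begin{proof}
Let $N$ be the closed set on which $\Psi$ vanishes to infinite order. At a zero of $W$ of order $d$, the leading Taylor term of $W$ satisfies the hypotheses of Lemma \ref{flat}, so $\Psi$ has order exactly $3d$. Hence $N\cap Z=\varnothing$, and it suffices to show that $N$ is open.

Near a point of $N$, there is a smooth simple eigenvalue $\lambda\neq0$, and a smooth frame in which
$$W=\lambda\diag(-\tfrac12,-\tfrac12,1)+\begin{pmatrix}z&0\\0&0\end{pmatrix},$$
where $z$ is a trace-free symmetric $2\times2$ matrix. Here $|\Psi|$ is comparable to $|z|$. Let $\mathcal O$ denote any term bounded by $C(|z|+|dz|)$. The first summand has divergence $\mathcal O$, so its diagonal entries satisfy \eqref{bianchi} up to errors $\mathcal O$. Subtracting the equations for $i=1,2$ gives $u_1-u_2=\mathcal O$. Since $\langle J_1u_1,J_2u_1\rangle=0$, it follows that
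\begin{equation}\label{null}
|a_1|^2-|a_2|^2=\mathcal O,\qquad\langle a_1,a_2\rangle=\mathcal O .
\end{equation}
Now take the trace-free part of the upper $2\times2$ block of \eqref{weitz}. The right-hand side is $\mathcal O$. On the left, the second summand of $W$ contributes $\Delta z+\mathcal O$. The first contributes the trace-free part of $\frac32\lambda\,\nabla^e\omega_3\otimes\nabla_e\omega_3$, which is $\mathcal O$ by \eqref{null}. Hence $\Delta z=\mathcal O$, and Aronszajn's theorem shows that $z$ vanishes near the given point.
\end{proof}

Finite order limits how much the eigenframe can rotate along a line.

\begin{lem}\label{variation}
Suppose that $\Psi\not\equiv0$. Then each point has a coordinate cube about it, and a constant $C$, such that every segment $\ell$ in the cube parallel to an axis meets $M\setminus M_0$ in a finite set and satisfies
$$\int_\ell\sum_i|a_i(\partial_t)|\,dt\leq C,$$
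where $t$ is the coordinate along $\ell$. In particular, $M\setminus M_0$ has measure zero. If $M$ is compact, all sufficiently small balls satisfy
\begin{equation}\label{morrey}
\int_{B_r}\sum_i|u_i|\,d\mu\leq Cr^3,
\end{equation}
with a uniform constant.
\end{lem}
\begin{proof}
On $M_0$,
$$\nabla(\omega_1\omega_2\omega_3)=\sum_ia_i\otimes\omega_i(\omega_j^2-\omega_k^2),$$
and the three cubics on the right are mutually orthogonal. It therefore suffices to bound the integral of $|\partial_t(\Psi/|\Psi|)|$ in a smooth orthonormal trivialization.

By Lemma \ref{order}, $\Psi$ has some finite order $d$ at the given point. Choose coordinates so that its leading Taylor term is non-zero along each axis. After a constant rotation of the trivialization, each component $\Psi_l$ then has order exactly $d$ along each axis. Wherever the functions $\zeta_{lm}=\Psi_l+\sqrt{-1}\,\Psi_m$ are non-zero,
$$\Big|\partial_t\frac{\Psi}{|\Psi|}\Big|=\frac{|\Psi\wedge\partial_t\Psi|}{|\Psi|^2}\leq\sum_{l<m}|\partial_t\arg\zeta_{lm}| .$$
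By the Malgrange preparation theorem \cite[Theorem 7.5.5]{hor}, each $\zeta_{lm}$ is locally the product of a smooth nowhere-zero function and a monic complex polynomial of degree $d$ in $t$, whose coefficients depend on the other coordinates. Thus $\zeta_{lm}$ has at most $d$ zeros on $\ell$. Each linear factor $t-t_0$ contributes at most $\pi$ to $\int_\ell|\partial_t\arg\zeta_{lm}|\,dt$, and the nowhere-zero factor contributes a bounded amount. This proves the first assertion. The others follow from Fubini's theorem and compactness.
\end{proof}

\begin{lem}\label{weak}
Suppose that $\Psi\not\equiv0$. Then every smooth $\psi\geq0$ with compact support in $M\setminus(Z\cup\Sigma^*)$ satisfies
\begin{equation}\label{ineq}
\int_{M_0}\psi\,\Phi\,d\mu\leq-\int_{M_0}\langle Y,d\psi\rangle\,d\mu .
\end{equation}
\end{lem}
\begin{proof}
Using a partition of unity, we may work locally. On $\{\alpha>\beta\}$, Lemma \ref{identity} gives equality. So consider a small cube, as in Lemma \ref{variation}, about a point of $\Sigma\setminus\Sigma^*$.

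Here $\gamma$ and $\omega_3$ are smooth. Hence $u_1$ and $u_2$ are bounded, and $u_1+u_2$ extends smoothly. Complete $\omega_3$ to a smooth frame, with connection forms $\tilde a_i$. By hypothesis, rotating this frame about $\omega_3$ through some continuous angle $\vartheta$ diagonalizes $W$. On $M_0$, the function $\vartheta$ is smooth, and the ordered eigenframe differs from the rotated frame by a locally constant rotation. Thus $a_3=\tilde a_3\pm d\vartheta$. Lemma \ref{variation} now shows that $\vartheta$ is absolutely continuous on segments parallel to the axes, with integrable derivative, so $\vartheta\in W^{1,1}$. It follows that $d(d\vartheta\wedge\omega_3)=-d\vartheta\wedge d\omega_3$ in the sense of distributions. In particular, the distributional divergence of $u_3$ is in $L^1$.

By \eqref{bianchi}, $dP=D(u_1-u_2)-P(u_2+2u_3)$. Also, $\alpha^{-1/3}D=\kappa+O(P)$, where $\kappa$ is a smooth function of $\gamma$. Therefore
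\begin{equation}\label{split}
Y=Y_0+\tfrac12\alpha^{-1/3}dP+O\big(P(1+|u_3|)\big),
\end{equation}
where $Y_0=\kappa\,(u_3-\frac12(u_1+u_2))$ is an $L^1$ field with distributional divergence in $L^1$.

Let $\chi_\epsilon=\chi(P/\epsilon)$, where $\chi$ is smooth and non-decreasing, vanishes near $0$, and equals $1$ on $[1,\infty)$. By Lemma \ref{identity},
$$-\int\chi_\epsilon\langle Y,d\psi\rangle=\int\chi_\epsilon\psi\,\Phi+\int\psi\langle Y,d\chi_\epsilon\rangle .$$
Insert \eqref{split} in the last integral and let $\epsilon\to0$. The first term contributes $\int(1-\chi_\epsilon)\Div(\psi Y_0)$, which tends to $0$. The contribution of the second is non-negative. That of the third is at most $C\int_{\{P<\epsilon\}}(1+|u_3|)$, because $P$ is Lipschitz, and so also tends to $0$. Fatou's lemma now gives \eqref{ineq}.
\end{proof}

\begin{thm}\label{degenerate}
Let $(M,h)$ be compact, with $\delta W=0$, $W\not\equiv0$, and $\HH^2(\Sigma^*)=0$. Then $W$ has exactly two distinct eigenvalues at every point.
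\end{thm}
\begin{proof}
By Lemma \ref{order}, it suffices to show that $\Psi\equiv0$. Suppose not.

The set $Z\cup\Sigma^*$ is compact, and $\HH^{8/3}(Z)=\HH^2(\Sigma^*)=0$. Given $\epsilon>0$, we can thus cover it by finitely many balls, some centered on $Z$ with radii $r_l$ and the others centered on $\Sigma^*$ with radii $r'_m$, such that
$$\sum_l r_l^{8/3}+\sum_m(r'_m)^2<\epsilon .$$
For each ball, of radius $r$ say, choose a cut-off function with values in $[0,1]$ that vanishes near its closure, equals $1$ outside the doubled ball, and has gradient at most $C/r$. Let $\psi_\epsilon$ be the product of these functions.

We have $|Y|\leq3\alpha^{2/3}(|u_2|+|u_3|)$, and $\alpha\leq Cr_l$ on a doubled ball centered on $Z$. So \eqref{morrey} and \eqref{ineq} give
$$\int_{M_0}\psi_\epsilon\Phi\,d\mu\leq\int_{M_0}|Y|\,|d\psi_\epsilon|\,d\mu\leq C\Big(\sum_lr_l^{8/3}+\sum_m(r'_m)^2\Big)\leq C\epsilon .$$
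Since $\psi_\epsilon\to1$ pointwise on $M_0$, we conclude that $\int_{M_0}\Phi\,d\mu=0$. But $M_0$ is open and non-empty, and $\Phi>0$ there.
\end{proof}

We finish with Derdzi\'nski's argument. In the situation of Theorem \ref{degenerate}, let $\lambda$ be the simple eigenvalue, and set $f=|\lambda|^{-1/3}$ and $g=f^{-2}h$. By \eqref{conf}, $fW_g$ is divergence-free, and it has the constant eigenvalues $\pm(-\frac12,-\frac12,1)$. Applying \eqref{bianchi} to $g$, we get $u_1=u_2=0$, so $\nabla\omega_3=0$. Since $\omega_3$ is determined up to sign, $g$ is K\"ahler on $M$ or on a double cover. Its scalar curvature is $s=6f^2\lambda=\pm6/f$, so $h=36s^{-2}g$, and a constant rescaling of $g$ removes the factor $36$.

Conversely, $W$ has smooth local eigenframes for any locally conformally K\"ahler metric, so $\Sigma^*=\varnothing$. This proves Theorem \ref{B}. If $s<0$, then $\Sigma=M$. Hence $\HH^2(\Sigma)=0$ forces $s>0$, and Theorem \ref{A} follows.

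For the implication (ii)$\Rightarrow$(i) of the second corollary, note that $M\setminus Z$ is connected, because $\dim Z\leq2$. The values of $\beta/\alpha$ thus form an interval, which by (ii) either omits $1$ or equals $\{1\}$. In both cases $\Sigma^*=\varnothing$, and Theorem \ref{B} applies. The reverse implication follows from Theorem \ref{D}.

\section{The Proof of Theorem \ref{C}}\label{einstein}

Let $X=(S^2\times S^2)/\ZZ_2$ be the quotient of a product of unit spheres by a simultaneous half-turn. This K\"ahler--Einstein orbifold is the quartic surface $\{x_0x_1=x_2x_3=x_4^2\}\subset\CP_4$, and has four singular points modeled on $\RR^4/\pm1$. We will use the following known facts.

\begin{enumerate}[(a)]
\item $X$ is a Gromov--Hausdorff limit of K\"ahler--Einstein metrics $h_i$, with $\mathrm{Ric}=h_i$, on smooth quartic del Pezzo surfaces \cite{mm,oss}.
\item After passing to a subsequence, a tree of non-flat Ricci-flat K\"ahler ALE orbifolds bubbles off at each singular point \cite{bando}. The outermost one is asymptotic to $\RR^4/\pm1$, so Bishop--Gromov comparison shows that it is smooth and simply connected. It is therefore an Eguchi--Hanson space \cite{kron}, and is the only bubble at that point.
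\item Each bubble, of scale $\epsilon_i\to0$, is joined to the orbifold region by a neck that is parametrized by $\{\epsilon_i/\rho\leq r\leq\rho\}\subset\RR^4/\pm1$, and on which
$$\sum_{l\leq3}r^l\,|\partial^l(h_i-g_{\rm Eucl})|\leq C\eta,\qquad\eta=r^\nu+(\epsilon_i/r)^\nu .$$
Here $\rho>0$, $\nu\in(0,1]$, and $C$ are independent of $i$. At the two ends of the neck, these coordinates converge to a chart at the singular point and, after rescaling, to an asymptotic chart on the bubble \cite[\S6]{ozuch}.
\end{enumerate}

Now {\em reverse the orientation}, so that the underlying manifold becomes $5\CP_2\#\overline{\CP}_2$. On both $X$ and the Eguchi--Hanson space, $W$ is then everywhere a positive multiple of $3\Pi_v-I$, where $\Pi_v$ is the orthogonal projection onto a unit vector $v\in\Lambda^+$. At a singular point of $X$, the value of $W$ is
$$A=a\,(3\Pi_e-I),\qquad a>0,$$
for some unit vector $e$. On the bubble, $W=B+o(r^{-6})$ at infinity, where
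$$B=b\,r^{-6}(3\Pi_n-I),\qquad b>0,$$
and $n:S^3/\pm1\to S^2\subset\Lambda^+$ is a Hopf fibration. The entries of $B$ are Euclidean harmonic functions, so $r^6B$ is a spherical harmonic of degree $4$.

The main point is that $W$ is modeled on $A+\epsilon_i^4B$ throughout the neck. Let $w_i$ be the matrix of $W_{h_i}$ in the frame obtained from the coordinate frame by the Gram--Schmidt process, and set $m=1+\epsilon_i^4r^{-6}$.

\begin{lem}\label{neck}
Suppose that $r_i\to0$, $r_i/\epsilon_i\to\infty$, and $1/m(r_i)\to\tau\in[0,1]$. Then
$$w_i(r_i\,\cdot\,)/m(r_i)\longrightarrow\tau A+(1-\tau)B$$
in $C^1$ on compact subsets of $(\RR^4\setminus0)/\pm1$.
\end{lem}
\begin{proof}
We use the refined Kato inequality $|\nabla T|^2\geq\frac53|\nabla|T||^2$ of \cite{gl}, whose proof applies to any divergence-free field $T$ of trace-free symmetric endomorphisms of $\Lambda^+$. Together with \eqref{weitz} and (c), it shows that $v=|W|^{1/3}$ satisfies $\Delta v\geq-C\eta r^{-2}v$ wherever $v>0$. Put
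$$p=(1-\sigma)+\epsilon_i^{4/3}r^{-2}(1+\sigma),\qquad\sigma=L\big(r^\nu-(\epsilon_i/r)^\nu\big).$$
The Euclidean Laplacian $\Delta_0$ satisfies $\Delta_0p\leq-L\nu\eta r^{-2}(1+\epsilon_i^{4/3}r^{-2})$. Choose $L$ large, and then shrink $\rho$ so that $L\eta\leq\frac12$. Then $p$ is comparable to $m^{1/3}$, and $\Delta p<-C\eta r^{-2}p$, with the same $C$ as for $v$. Hence $v/p$ has no positive interior maximum. It is uniformly bounded on the boundary of the neck, so $|w_i|\leq Cm$. Schauder estimates for \eqref{weitz} now give
\begin{equation}\label{apriori}
|w_i|+r|\partial w_i|+r^2|\partial^2w_i|\leq Cm,\qquad r^2|\Delta_0w_i|\leq C\eta m .
\end{equation}

Set $t=\log r$ and $r_*=\epsilon_i^{2/3}$. Let $\bar w$ be the spherical mean of $w_i$, and let $q$ be the degree-$4$ spherical harmonic component of $\epsilon_i^{-4}r^6w_i$. By \eqref{apriori},
$$(\partial_t+2)\partial_t\bar w=O(\eta)\ \text{ for }r\geq r_*,\qquad(\partial_t-10)\partial_tq=O(\eta)\ \text{ for }r\leq r_*,$$
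and $\partial_t\bar w$ and $\partial_tq$ are bounded at $r_*$. Integrating away from $r_*$, we get $\partial_t\bar w=O((r_*/r)^2+\eta)$ and $\partial_tq=O((r/r_*)^{10}+\eta)$ in these respective ranges. Integrate once more, using the convergence at the ends of the neck and the fact that $\int\eta\,dt=O(R^{-\nu})$ over $R\epsilon_i\leq r\leq1/R$. Along any sequence of radii with $r\to0$ and $r/\epsilon_i\to\infty$, this yields
\begin{equation}\label{modes}
\begin{aligned}
|\bar w-A|&\leq C(r_*/r)^2+o(1)&&\text{if }r\geq r_*,\\
|q-r^6B|&\leq C(r/r_*)^{10}+o(1)&&\text{if }r\leq r_* .
\end{aligned}
\end{equation}

By \eqref{apriori}, the rescaled fields in the statement subconverge in $C^1_{\rm loc}$. Any limit $w$ is harmonic and divergence-free, and satisfies $|w|\leq C(\tau+(1-\tau)r^{-6})$. Thus $w$ is a finite sum of homogeneous, harmonic, divergence-free fields $T$ of degrees $-d\in[-6,0]$. Each $|T|^{1/3}$ is subharmonic where positive, by the Kato inequality. At a point where $|T|$ attains a positive maximum on the unit sphere, however,
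$$\Delta_0|T|^{1/3}\leq\tfrac d3\big(\tfrac d3-2\big)|T|^{1/3}.$$
So only $d=0$ and $d=6$ occur. If $\tau>0$, the first line of \eqref{modes} identifies the constant term as $\tau A$. If $\tau=0$, this term vanishes by the bound on $w$. In the same way, the term of degree $-6$ is $(1-\tau)B$.
\end{proof}

It remains to examine the model. For $a',b'\geq0$, not both zero, the endomorphism $a'\Pi_e+b'\Pi_n$ is non-zero and has a kernel, so its trace-free part is non-zero. The gap between its two largest eigenvalues is
$$\sqrt{(a'-b')^2+4a'b'\langle e,n\rangle^2}.$$
Hence $\tau A+(1-\tau)B$ never vanishes, and its top eigenvalue is simple if $\tau\in\{0,1\}$. The two largest eigenvalues of $A+B$ coincide exactly on
$$\mathbb T=\{br^{-6}=a,\ \langle e,n\rangle=0\}.$$
This is a torus, being the preimage of an equator under the Hopf fibration. The differentials of $br^{-6}$ and $\langle e,n\rangle$ are independent along $\mathbb T$, so $A+B$ is transverse to the codimension-two submanifold of matrices with $\alpha=\beta>0$.

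Now take any points $p_i$. Along a subsequence, they converge to a smooth point of $X$, or converge in one of the bubbles, or lie in a neck at radii as in Lemma \ref{neck}. In each case, positive multiples of $W_{h_i}(p_i)$ converge to a non-zero limit. Its top eigenvalue is simple unless the $p_i$ lie in a neck and $\epsilon_i^{-2/3}p_i$ approaches $\mathbb T$. For large $i$, it follows that $W$ has no zeros and, by transversality and $C^1$ convergence, that $\Sigma$ consists of one embedded torus of area $O(\epsilon_i^{4/3})$ in each neck. Since $\Sigma$ is neither empty nor all of $M$, while $W$ has no zeros, $h_i$ cannot be conformally K\"ahler. This proves Theorem \ref{C}.

\section{The Proof of Theorem \ref{D}}\label{negative}

Our examples bifurcate from K\"ahler metrics of Calabi type on a ruled surface. The unit tangent bundle of a closed hyperbolic surface of genus $4$ has a six-fold fiberwise cover $N$. This carries a coframe with
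$$d\sigma_1=-\sigma_2\wedge\sigma_3,\qquad d\sigma_2=-\sigma_3\wedge\sigma_1,\qquad d\sigma_3=\sigma_1\wedge\sigma_2,$$
and $\sigma_3$ has period $12\pi$ on the fibers. Let $M$ be the $S^2$-bundle obtained from $[0,1]\times N$ by collapsing the fibers at both ends, and let $\xi$ be the coordinate on $[0,1]$.

By a {\em profile} we mean a number $c>0$ together with a smooth function $F$ on $[0,1]$, positive in the interior, such that
$$F(0)=F(1)=0,\qquad F'(0)=\tfrac c3,\qquad F'(1)=-\tfrac{c+1}3,\qquad F''>-2 .$$
The profiles form a convex set. Put $x=c+\xi$, and consider
$$g=\frac xF\,d\xi^2+x\,(e^{\phi}\sigma_1^2+e^{-\phi}\sigma_2^2)+\frac Fx\,\sigma_3^2,\qquad\phi=\phi(\xi).$$
The boundary conditions on $F$ make this smooth on $M$ when $\phi=0$. At either end, the distance to that end is comparable to $\sqrt{\xi(1-\xi)}$, and $(\sigma_1+\sqrt{-1}\,\sigma_2)^2$ has weight $\pm12$ in the polar angle. So $g$ is smooth whenever $\phi$ is a smooth multiple of $\xi^6(1-\xi)^6$.

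Normalize $d\xi,\sigma_1,\sigma_2,\sigma_3$ to get an oriented orthonormal coframe. In the resulting frame, \eqref{lee} gives
$$u_1=-u_2=\frac bF\,d\xi,\qquad u_3=\frac GF\,d\xi,$$
where
$$b=\tfrac12F\phi'-x\sinh\phi,\qquad G=\tfrac12F'+x\cosh\phi .$$
Each $a_i$ is thus a multiple of $\sigma_i$, and the structure equations show that $W$ is diagonal. Since $\Div(\frac HF\,d\xi)=H'/x$ for any $H(\xi)$, equation \eqref{divu} yields
\begin{equation}\label{eigen}
3x\lambda_3=\frac{2b^2}F-G',\qquad x(\lambda_1-\lambda_2)=\frac{2Gb}F-b' .
\end{equation}
By \eqref{bianchi}, the field $\mu\diag(-\frac12+y,-\frac12-y,1)$, with $\mu(\xi)\neq0$, is divergence-free exactly when $F\mu'=-2yb\mu$ and $Fy'=-2Gy-\frac32b+2by^2$. By \eqref{eigen}, it is a multiple of $W$ when $\lambda_1-\lambda_2=2y\lambda_3$. We are therefore led to the system
\begin{equation}\label{ode}
\begin{aligned}
F\phi'&=2b+2x\sinh\phi,\\
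Fb'&=2Gb+\tfrac23y\,(FG'-2b^2),\\
Fy'&=-2Gy-\tfrac32b+2by^2 .
\end{aligned}
\end{equation}
Here the first equation is used to eliminate $\phi'$ from $FG'$.

We look for small solutions, setting
$$(\phi,b,y)=\epsilon\,(\xi^6X_1,\xi^7X_2,\xi^7X_3)\ \text{ near }\xi=0,$$
$$(\phi,b,y)=\epsilon\,(\zeta^6X_1,\zeta^6X_2,\zeta^5X_3)\ \text{ near }\zeta:=1-\xi=0 .$$
Write $G_0=\frac12F'+x$, so that $G_0'>0$, $G_0(0)=\frac76c$, and $G_0(1)=\frac56(c+1)$. The system becomes $\xi\,dX/d\xi=V_L(\xi,X)$ or $\zeta\,dX/d\zeta=V_R(\zeta,X)$. The right-hand sides are smooth in all variables, including $\epsilon$, and
\begin{align*}
V_L(0,X)&=\big(0,\ 0,\ -14X_3-\tfrac9{2c}X_2\big),\\
V_R(0,X)&=\big(-12X_1-\tfrac6{c+1}X_2,\ -11X_2-\tfrac23G_0'(1)X_3,\ 0\big).
\end{align*}
Apply the unstable manifold theorem for normally hyperbolic manifolds of equilibria \cite{fen} to the vector fields $(\xi,V_L)$ and $(\zeta,V_R)$. In each case, there is exactly one positive eigenvalue. Thus every zero of $V_L(0,\cdot)$ or $V_R(0,\cdot)$ is the initial value of a smooth solution, which depends smoothly on that value and on parameters.

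On the left, $X_1(0)$ and $X_2(0)$ are free, and we take $X_2(0)<0$. On the right, we fix $X_3=1$ at $\zeta=0$. At $\epsilon=0$, the equations for $(\phi,b,y)/\epsilon$ are linear, so both solutions extend over $(0,1)$, and the equations for $(b,y)$ do not involve $\phi$. Let $\vartheta_L$ and $\vartheta_R$ be the continuous arguments of $y-\frac32\sqrt{-1}\,b$ for these two linear solutions, normalized by their limits
$$\vartheta_L(0)=\arctan\big(4G_0(0)\big),\qquad\vartheta_R(1)=0 .$$
They solve the same first-order equation, so $\vartheta_L-\vartheta_R$ has constant sign on $(0,1)$.

\begin{lem}\label{sign}
There is a profile with $\vartheta_L>\vartheta_R$, and another with $\vartheta_L<\vartheta_R$.
\end{lem}
\begin{proof}
For either solution, $R=\tan\vartheta$ satisfies
\begin{equation}\label{riccati}
(R+G_0)'=R\,(4G_0-R)/F .
\end{equation}
In particular, $\vartheta'<0$ wherever $\vartheta=0$. For the right solution, $R=\frac1{11}G_0'(1)\zeta+O(\zeta^2)$, so $\vartheta_R>0$ on $(0,1)$. For the left solution, $E=R-4G_0$ satisfies $E'+RE/F=-5G_0'<0$ and $E(0)=0$. Hence $R\leq4G_0$ for as long as $R\geq0$, and in this range \eqref{riccati} gives
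\begin{equation}\label{twosided}
0\leq(R+G_0)'\leq4G_0^2/F .
\end{equation}

For $0<c\leq\frac12$, the function $F_c=\frac13\xi(1-\xi)(c+\xi)$ defines a profile with $F_c''\geq-\frac53$. If $c=\frac12$, then \eqref{twosided} shows that the left solution satisfies $R\geq5G_0(0)-G_0(1)=\frac53$ throughout. Thus $\vartheta_L>\vartheta_R$ near $\xi=1$.

Next, take $c=10^{-3}$ and $F=F_c+\frac1{20}(1-\xi)^2\chi(\xi)$, where $\chi$ is smooth, convex, and equal to $\max(0,\xi-c)$ outside $(c-\delta,c+\delta)$. This is a profile, since $F''\geq-\frac53-\frac15$. If $\vartheta_L$ were non-negative up to $c+\delta$, then \eqref{twosided} would imply
$$G_0(c+\delta)-G_0(c-\delta)\leq4G_0(c-\delta)+\int_{c-\delta}^{c+\delta}\frac{4G_0^2}F\,d\xi .$$
As $\delta\to0$, the left side tends to $\frac1{40}(1-c)^2$, while the right side has limit less than $10c$. So the inequality fails for small $\delta$, and $\vartheta_L<0<\vartheta_R$ somewhere.
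\end{proof}

\begin{prop}
For every sufficiently small $\epsilon>0$, there is a profile on the segment joining those of Lemma \ref{sign} for which \eqref{ode} has a solution on $[0,1]$, of the above form at both ends, with $y\not\equiv0$. This solution is $O(\epsilon)$ in $C^1$.
\end{prop}
\begin{proof}
Parametrize the segment by $t\in[0,1]$, and compare the left and right values of $(\phi,b,y)/\epsilon$ at $\xi=\frac12$. When $\epsilon=0$, the left value of $(b,y)$ is $X_2(0)$ times a fixed non-zero vector, and the left value of $\phi$ depends affinely on $X_1(0)$, with non-zero slope. For each $t$, there is therefore a unique, non-degenerate choice of $X_1(0)$ and $X_2(0)<0$ that matches both $\phi$ and $|y-\frac32\sqrt{-1}\,b|$. By the implicit function theorem, this choice extends continuously to all small $\epsilon$, uniformly in $t$.

The remaining difference of arguments is a continuous function of $(\epsilon,t)$, equal to $(\vartheta_L-\vartheta_R)(\frac12)$ when $\epsilon=0$. By Lemma \ref{sign}, it has opposite signs at $t=0$ and $t=1$ for small $\epsilon$. It thus vanishes for some $t$, and the two solutions then agree. The condition $X_3=1$ at $\xi=1$ ensures that $y\not\equiv0$.
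\end{proof}

For such a solution, $g$ is a smooth metric on $M$, and \eqref{eigen} gives $3x\lambda_3=-G_0'+O(\epsilon^2)<0$. The functions
$$\mu=-\exp\Big(-\int_0^\xi\frac{2yb}F\Big),\qquad f=\mu/\lambda_3>0$$
are smooth on $M$, and
$$fW_g=\mu\diag(-\tfrac12+y,-\tfrac12-y,1)$$
is divergence-free. By \eqref{conf}, $h=f^2g$ satisfies $\delta W^+=0$. Its self-dual Weyl curvature is nowhere zero, and
$$\frac\beta\alpha=\frac{1-2|y|}{1+2|y|}=1-O(\epsilon).$$
Where $y\neq0$, the three eigenvalues are distinct, so $h$ is not locally conformally K\"ahler. This proves Theorem \ref{D}.

\end{document}
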